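# Stagnant Motion with Exponents Close to One in Open Sets of Hamiltonian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that residence times have power-law bounds for every member of an open set of Hamiltonian systems, without assuming a stochastic model or a self-similar hierarchy. For any $\varepsilon>0$ and sufficiently many degrees of freedom, the open set can be chosen so that the tail lies between $t^{-1-\varepsilon}$ and $\mathrm{const}\cdot t^{-1}$ at all large times. Low-frequency noise close to $1/f$ therefore needs no fine tuning.

## *Introduction*

Chaotic Hamiltonian orbits are often detained for long times. Numerically, the fraction $P(t)$ detained longer than $t$ decays as $t^{-\gamma}$ [1]. Finiteness of the mean time requires $\gamma\ge1$, and the range $\gamma<2$ gives $1/f^\nu$ spectra with $\nu=2-\gamma$. For area preserving mappings, the power law is explained by Markov models of islands around islands [2]. A version with random scaling factors suggests a universal value $\gamma\approx1.57$ [3].

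For many degrees of freedom, Yamaguchi and Konishi [4] built a hierarchy from fixed points of all indices and postulated Markovian transitions between its levels. They found numerically a residence time density $t^{-\beta}$ with $\beta=\gamma+1=3.1$–$3.4$. The power law became clearer with the system size, and they inferred that large systems need no fine tuning.

Later work has not settled whether Hamilton's equations behave in this way. Altmann and Kantz [5] measured exponents that grow with the dimension, whereas Shepelyansky [6] conjectured a common value $\gamma\approx1.3$–$1.4$. Lange, Bäcker and Ketzmerick [7] found that trapping in a four-dimensional mapping is not caused by a hierarchy. The rigorous power laws known to us concern special systems, such as mappings with a neutral fixed point [8], whose defining degeneracy does not survive perturbation.

In this paper we prove power-law bounds for every system in an open set and for all large times. The exponent is confined to an interval that shrinks to the extreme value $1$ as the system size grows. The trapping occurs in small wells that accumulate on a resonant lower-dimensional torus. Motion in each well is uniformly hyperbolic, and orbits enter and leave through a narrow neck.

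Several ingredients have predecessors. The vanishing of the escape rate as a high power of the excess energy is the threshold law of unimolecular reaction theory [9]. Persistent degenerate tori are studied in [10], the realization of prescribed dynamics at small scales in [11], and the freezing of stiff oscillations in [12]. Our use of unstable discs is a simple form of the method of standard pairs [13].

## *Residence times and main result*

We consider Hamiltonians that are $2\pi$-periodic in the time $s$ and have $n$ degrees of freedom. Equivalently, they are autonomous systems with $n+1$ degrees of freedom reduced to one energy level. The variables are
$$(\theta,I)\in\mathbb T^m\times\mathbb R^m,\qquad w_0\in\mathbb C,\qquad Y_1,\dots,Y_k\in\mathbb C^3,$$
so $n=m+3k+1$. We pass to the rotating variable $w=e^{is/3}w_0$, which subtracts $|w_0|^2/6$ from the Hamiltonian, and call the result $K$. We write $z=(w,Y_1,\dots,Y_k)$ and use the convention $\dot w=-2i\,\partial K/\partial\bar w$.

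Put $A(Y)=\frac12(|y_1|^2+2|y_2|^2+3|y_3|^2)$ and $A_j=A(Y_j)$. A real polynomial in $z,\bar z$ is *resonant* if it is invariant under the flows of the $A_j$ and under $w\mapsto e^{2\pi i/3}w$. Given an odd integer $L$, let $Z_1,\dots,Z_{m-1}$ be homogeneous polynomials that complete $1,A_1,\dots,A_k$ to a basis of the resonant polynomials of degree less than $L$. To increase $n$, one may append any number of terms $Z_\alpha=0$.

The reference Hamiltonian is
$$K_0=\frac{I_0^2}{2}+\sum_{\alpha=1}^{m-1}I_\alpha\bigl(I_0^{\alpha+1}+\chi(z)Z_\alpha(z)\bigr)+\sum_{j=1}^kI_0^{m+j}A_j+\psi(|w|)\sin(3\arg w).\tag{1}$$
The cutoff $\chi$ equals $1$ for $|z|\le2$ and $0$ for $|z|\ge3$. The smooth function $\psi$ has positive derivative on $(0,\infty)$, equals $|w|^L$ for $|w|\le3$, and is linear at infinity. We study $K=K_0+W$, where $W$ is any smooth perturbation that is periodic in the original frame and supported in $\{|I|\le3,\ |z|\le3\}$.

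This is a scattering system. For $|w|\ge3$, the velocity $d|w|/ds$ has the sign of $\cos(3\arg w)$, which is nondecreasing along orbits. Orbits that cross $|w|=4$ inwards therefore come from infinity, and those that cross outwards never return.

Let $\mu$ be the flux of phase space volume entering through $|w|=4$ in one period. Let $T$ be the total time that an entering orbit spends in $U=\{|I|<3,\ |z|<1\}$, and put
$$P(t)=\mu\{T>t\}.$$
Conservation of volume gives $\int T\,d\mu\le\operatorname{vol}U$, the volume being taken over one period. In particular $T$ is finite almost everywhere.

**Theorem.** *For every $k\ge1$ there is an $L$ with the following property. For every admissible $m$ there is a $C^\infty$ neighbourhood $\mathcal N$ of zero such that, for every $W\in\mathcal N$ and all sufficiently large $t$,*
$$t^{-\gamma_k}\le P(t)\le\frac{\operatorname{vol}U}{t},\qquad \gamma_k=1+\frac4{2k-1}.\tag{2}$$

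The upper bound is Markov's inequality. The orbits that give the lower bound are detained arbitrarily near one invariant torus, so the shape of $U$ plays no role.

The constants of the proof are fixed in this order: $k$; a function $q$; an expansion rate $\lambda$; the smooth data of the well; an accuracy $\eta$; the polynomial data, which determine $L$; $m$; an exponent $b$; an order $M$; a stiffness $B$; and $\mathcal N$. Then a scale $\delta$ tends to zero, with $r=\delta^b$.

Exponents denoted by $C$ depend only on $k$ and the smooth data. Exponents denoted by $D$ may also depend on $L$ and $m$, but not on $b$ or $M$. Only finitely many occur, and $b$ is taken larger than all the $D$'s. Implied constants are independent of $\delta$.

## *Geometrical model of a well*

Let
$$h(w)=\tfrac12|w|^2+\tfrac13\operatorname{Im}w^3-\tfrac16 .$$
Its zero level consists of three lines. They bound a triangle with saddles at the vertices, and $h<0$ inside. We identify points that differ by a rotation through $2\pi/3$. The boundary of the triangle then becomes one loop, homoclinic to a saddle $w_*$. The half-line $\operatorname{Im}w=-\frac12$, $\operatorname{Re}w<-\frac{\sqrt3}2$ is the outer stable separatrix. Let $\mathcal W$ be a thin compact neighbourhood of the loop.

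For complex functions $g_2,g_3$ on $\mathcal W$ with $g_2^3\ne27g_3^2$, put
$$F(w,Y)=y_3^2-4y_2^3+g_2(w)\,y_2y_1^4+g_3(w)\,y_1^6 .$$
On $\{F=0,\ Y\neq0\}$ the gradient $\partial_YF$ does not vanish, and the circle action generated by $A$ is free. The quotient $E_w=\{F=0,\ A=1\}/S^1$ is the Weierstrass elliptic curve. It is a two-torus, on which the standard symplectic form $\omega_Y$ induces an area form.

Consider the bundle over $\mathcal W$ with fibre $E_w^k$. The closed form $\omega_Y$ defines a connection on it, with symplectic parallel transport. Let $Q_1$ be a function on the bundle that vanishes over $w_*$. Let $w$ follow the loop under the flow of $h$, and let the fibre point move by parallel transport plus the fibrewise Hamiltonian field of $Q_1$. We call the resulting map of $E_{w_*}^k$ the *holonomy*.

Fix the curve over $w_*$ and identify it with $\mathbb R^2/\mathbb Z^2$ so that its area form is constant. Fix a function $q$ on it with a unique, nondegenerate global minimum. Let $\Lambda_0$ be a power of $\begin{pmatrix}2&1\\1&1\end{pmatrix}$, with eigenvalues $\lambda^{\pm1}$, and let $\Lambda$ be the direct sum of $k$ copies of $\Lambda_0$.

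**Lemma 1.** *For every $\eta>0$ there are rotation invariant polynomials $g_2,g_3$ in $w,\bar w$, and resonant polynomials $Q_1,Q_2$, such that:*

- **(W-1)** *$g_2^3\ne27g_3^2$ on $\mathcal W$.*
- **(W-2)** *$Q_1$ vanishes at $w=w_*$, and the holonomy is $\eta$-close in $C^1$ to a map $X\mapsto\Lambda X+\mathrm{const}$ of $\mathbb T^{2k}$.*
- **(W-3)** *On the fibre over $w_*$, $Q_2$ is $\eta$-close in $C^2$ to $\sum_jq(X_j)$.*

*As $\eta\to0$, these data converge in $C^6$ near the bundle to fixed smooth data.*

*Proof.* Move a basis of the period lattice of $E_{w_*}$ continuously to its image under $\Lambda_0$. The invariants $(g_2,g_3)$ of the lattice describe a closed loop, which we place along the homoclinic loop. Parallel transport then gives an area preserving map of $\mathbb T^2$ in the isotopy class of $\Lambda_0$.

By Moser's argument this map is isotopic to $\Lambda_0$ through area preserving maps. After a translation has cancelled the flux, the isotopy can be taken Hamiltonian [14]. Insert its Hamiltonian over a middle segment of the loop, and sum over the $k$ factors. This gives a smooth $Q_1$ that vanishes near $w_*$ and has exactly affine holonomy.

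Now approximate $g_2$, $g_3$, $Q_1/|\nabla h|^2$ and an invariant extension of $\sum q(X_j)$ by polynomials, and average over the symmetry group. The nearby fibres are identified with the old ones by diffeomorphisms close to the identity. ∎

With a large constant $B$, put $Q_0=\sum_jB^j|F(w,Y_j)|^2$. The Hamiltonian of the well is
$$\mathcal H_\delta=\delta^{-2}h+\delta^{-1}Q_0+Q_1+\delta^{1/2}Q_2 .\tag{3}$$
Here $Q_0$ holds the orbit near the elliptic curves, $Q_1$ makes their holonomy hyperbolic, and $Q_2$ modulates the height of the barrier.

Let $d$ bound the degrees of these polynomials, with $w$ counted once and each component of $Y$ counted twice. It does not depend on $B$. We take $L=4d+1$.

## *Persistence of the resonant torus*

**Lemma 2.** *Given $M\geq 2L$ and $\eta_1>0$, there is a neighbourhood $\mathcal N$ with the following property. For each $W\in\mathcal N$, a canonical change of variables that preserves $s$ brings $K$, on $|z|\le\frac32$, $|J|\le\frac12$, to the form*
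$$K=E(J)+\sum_j\Omega_j(J)A_j+\sum_\alpha c_\alpha(J)Z_\alpha+|w|^{L-3}\operatorname{Im}w^3+Z_*(J,z)+R.\tag{4}$$
*Here $c(0)=0$ and $Dc(0)$ is surjective. The polynomial $Z_*$ is resonant and has only terms of degree at least $L$ in $z$. The remainder $R$ vanishes to order $M$ at $J=z=0$. Both $Z_*$ and $R$ have $C^M$ norm less than $\eta_1$. The change of variables is $\eta_1$-close to a translation $I=\xi+J$ with $1<\xi_0<2$ and $|\xi_\alpha|<\eta_1$.*

We use the KAM theorem for elliptic tori in the form due to Moser and Herman [15]. Fix $\gamma_0>0$ and a large $\tau$. Call $(\omega,\beta)$ *Diophantine* if
$$|l\cdot\omega+l'\cdot\beta+j|\ge\gamma_0(1+|l|)^{-\tau}$$
for all integer $(l,l',j)\ne0$ with $|l'|\le2$.

> Let $H^0=E(I)+\frac12\sum\beta^0_i(I)|z_i|^2+O(|z|^3)$ be smooth and periodic in time, and let $(\nabla E,\beta^0)$ be Diophantine at $\xi^*$. For $H$ near $H^0$ in $C^\infty$ and $\xi$ in a fixed ball around $\xi^*$, there are frequencies $(\omega,\beta)(\xi)$ and canonical changes $\Psi_\xi$, with any prescribed finite smoothness in $\xi$. As $H\to H^0$ they converge, with these derivatives, to $(\nabla E,\beta^0)(\xi)$ and to the translation $I=\xi+J$. Whenever $(\omega,\beta)(\xi)$ is Diophantine, $\Psi_\xi$ transforms $H$ into
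> $$\mathrm{const}+\omega\cdot J+\tfrac12\sum\beta_i|z_i|^2+O(|J|^2+|J||z|+|z|^3).$$

The time-periodic form follows from the autonomous one by adding an action conjugate to $s$. The maps $\Psi_\xi$ are polynomial in $(J,z)$, so the convergence holds on any bounded domain.

*Proof of Lemma 2.* On the line $I_0=t$, $I_\alpha=0$, the frequencies of $\theta$ and the coefficients of the $A_j$ in (1) form the curve $\upsilon_0(t)=(t,t^2,\dots,t^N)$, where $N=m+k$. For $\upsilon=(\omega,\Omega)$ consider the condition
$$|l\cdot\upsilon+j/3|\ge\gamma_1|l|^{-\tau}\qquad(l\in\mathbb Z^N\setminus0,\ j\in\mathbb Z).\tag{5}$$
If the normal frequencies are $\frac13$ and $(\Omega_j,2\Omega_j,3\Omega_j)$, then (5) implies the Diophantine condition above, with a suitable $\gamma_0$. Indeed, neither $\frac13$ nor $\frac23$ is an integer, and $1,2,3$ satisfy no integer relation of order at most two.

For any curve $C^N$-close to $\upsilon_0$, one of the first $N$ derivatives of $l\cdot\upsilon$ is at each point at least a constant times $|l|$. By Pyartli's estimate [16], a single inequality in (5) therefore fails on a set of $t$ of measure $O(|l|^{-(\tau+1)/N})$. Choose $t_*\in(1,2)$ at which $\upsilon_0$ satisfies (5) with some constants $2\gamma_1,\tau_0$. Take $\tau>N(N+\tau_0+2)$, and apply the KAM theorem at $\xi^*=(t_*,0)$.

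Write the quadratic part in the rotating frame as $\sum\Omega_j(\xi)A_j+\sum c_\alpha Z_\alpha$. Perform the Birkhoff normalization up to weight $2M$, where $z$ has weight one and $J$ has weight two. Use the divisors $l\cdot\upsilon(\xi)+j/3$, and multiply each reciprocal by a smooth cutoff that equals one where (5) holds. This defines coefficients $c_\alpha(\xi)$ of $Z_\alpha$ at $J=0$ that are smooth in $\xi$.

For $W=0$ all generating functions vanish and $c_\alpha(\xi)=\xi_\alpha$. (For appended indices we set $c_\alpha(\xi)=\xi_\alpha$ by definition and omit them from (4).) For small $W$, the equations $c_\alpha(\xi)=0$ thus define a curve $\xi(t)$ on which $\upsilon$ is $C^N$-close to $\upsilon_0$. At any point of this curve that satisfies (5), both normalizations are exact.

Such a point exists. For large $l_0$ and small enough $W$, the inequalities with $|l|\le l_0$ hold on an interval around $t_*$ of length comparable to $l_0^{-\tau_0-1}$. The remaining ones exclude a set of measure $O(l_0^{N+1-(\tau+1)/N})$, which is smaller. The surjectivity and the smallness statements follow by continuity from $W=0$. ∎

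## *Slow motion in the well*

Replace $w$ by $\delta w$ and $Y$ by $\delta^2Y$. The symplectic form becomes $\delta^4(\delta^{-2}\omega_w+\omega_Y)$. In the original variables, the coefficients of $\delta^{L-2}\mathcal H_\delta$ are $O(\delta)$. By Lemma 2 there is therefore a value $J(\delta)=O(\delta)$, smooth in $\delta^{1/2}$, at which $\sum c_\alpha Z_\alpha$ equals $\delta^{L-2}\mathcal H_\delta$ up to a constant and a combination of the $A_j$.

For $|J-J(\delta)|\le2\delta^L$ and bounded rescaled variables,
$$K=\delta^{L-2}\bigl(\mathcal H_\delta+O(\delta^2)\bigr)+(\text{a function of }J,A)+R,$$
and the term $O(\delta^2)$ is resonant. Primes will denote derivatives in the slow time $\delta^{L-6}s$.

**Lemma 3.** *For $B$ large there are normal actions $N_1,\dots,N_k$ with the following property. Consider the region*
$$w\in\mathcal W,\qquad |J-J(\delta)|\le\delta^L,\qquad |A_j-1|\le\delta,\qquad \delta^2\le N_j\le2\delta^2 .$$
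*There the true vector field differs by $O(\delta^{M/2-D})$ in $C^3$ from a model field. The model field conserves $a=(J,A,N)$ and commutes with a free torus action that shifts $s$ and the angles conjugate to $a$. At fixed $a$, its quotient is a Hamiltonian flow on the bundle with fibre $E_w^k$, with form and Hamiltonian*
$$\delta^{-2}\omega_w+\omega_Y+O(\delta),\qquad \delta^{-2}h+Q_1+\delta^{1/2}Q_2+O(\delta).\tag{6}$$
*The error bounds in (6) also hold for derivatives along the bundle. Derivatives in $a$ of the orders used below are $O(\delta^{-D})$.*

*Proof.* Let $\Sigma=\{F(w,Y_j)=0\text{ for all }j\}$. All constructions below commute with the flows of the $A_j$ and with translations of $\theta$ and $s$.

For fixed $w$, apply the equivariant symplectic neighbourhood theorem [14] to each surface $\{F=0\}\subset\mathbb C^3$. We obtain, smoothly in $w$, a $\mathbb T^k$ action near $\Sigma$ that rotates the $k$ complex normal lines. It preserves $w$ and the restriction of $\omega_Y$ to each slice $w=\mathrm{const}$.

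Let $\bar\omega$ be the average of $\omega_Y$ under this action. Radial homotopy in the normal lines gives $\omega_Y-\bar\omega=d\varsigma$, where $\varsigma$ vanishes on $\Sigma$ and restricts to zero on the slices. Apply Moser's argument to $\delta^{-2}\omega_w+\bar\omega+t\,d\varsigma$, $0\le t\le1$. The inverses of these forms are smooth in $\delta^2$ down to $\delta=0$. There they become the Poisson tensors of the slices, which annihilate $\varsigma$. The Moser diffeomorphism is thus $\mathrm{id}+O(\delta^2)$, and it fixes $\Sigma$.

Transporting the action by this diffeomorphism makes it Hamiltonian for $\delta^{-2}\omega_w+\omega_Y$, with moments $N_j$ that vanish on $\Sigma$. We replace $w$ by the transported, invariant coordinate. This changes $h$ by $\delta^2$ times a function that vanishes on $\Sigma$.

Give weight one to the normal coordinates and to $\delta^{1/2}$. After multiplication by $\delta$, the Hamiltonian is
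$$\delta^{-1}h+\sum_j\varpi_jN_j+\delta\,Q_1|_\Sigma+(\text{weight}\ge3),\qquad \varpi_j=2B^j|\partial_YF(w,Y_j)|^2\big|_\Sigma .$$
Choose $B$ so large that $l\cdot\varpi\ne0$ everywhere for $0<|l|\le M$.

A term of weight $i$ contains only harmonics $|l|\le i$ of the torus action. For $3\le i\le M$, its nonconstant harmonics are removed by a generating function of weight $i$, with divisors $l\cdot\varpi$. Every new term has weight greater than $i$, for three reasons:

- A bracket of weights $i$ and $i'$ has weight at least $i+i'-2$.
- Invariant functions have fields tangent to $\Sigma$, so brackets with them do not lower the weight.
- The field of the invariant function $\delta^{-1}h$ is $O(\delta)$.

After finitely many steps the Hamiltonian is invariant up to weight $M$. Its invariant part defines the model. The invariant term of weight three is $\delta^{3/2}Q_2|_\Sigma$, because the other terms of that weight are odd in the normal coordinates.

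In the stated region the normal coordinates are $O(\delta)$. Dividing by $\delta$ and reducing gives (6). The discarded terms and $R$ give the error $O(\delta^{M/2-D})$. ∎

## *Passage by the saddle*

Let $e$ be $\delta^2$ times the reduced Hamiltonian. Near $w_*$, trivialize the bundle, with fibre coordinate $X\in\mathbb T^{2k}$. The Morse lemma with parameter $X$ gives
$$e=V(X)+\tfrac12(p^2-x^2),$$
where $x$ and $p$ depend on $X$ only at order $\delta^2$, and $x>0$ inside the triangle.

Put $\kappa=\delta^{5/2}$. Since $Q_1$ vanishes over $w_*$, we have $V=\kappa(Q_2+o(1))$. Let $X_*$ be the minimum point of $V$, and shift $e$ so that $V(X_*)=0$. By (W-3),
$$V\asymp\kappa|X-X_*|^2,\qquad |\nabla V|^2\lesssim\kappa V,\qquad |\nabla^2V|\lesssim\kappa,\tag{7}$$
with constants that depend only on $k$ and $q$.

All Poisson brackets of the coordinates that involve $x$ or $p$ are $O(\delta^2)$. With a suitable sign of $p$, the equations are therefore
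$$\begin{aligned}X'&=O(1)\,\delta^{-2}\nabla V+O(1)\,x+O(1)\,p,\\ x'&=-\rho p+O(1)\nabla V,\qquad p'=-\rho x+O(1)\nabla V.\end{aligned}\tag{8}$$
Here $\rho$ and each $O(1)$ are smooth functions with bounded derivatives, and $\rho$ is bounded below by a positive constant.

We use the energies $\kappa r^2\le e\le2\kappa r^2$ and the section
$$\mathcal S=\{p=-p_1,\ x>0\},\qquad p_1=(8\kappa)^{1/2}r .$$

**Lemma 4.** *There is a constant $C_1$, depending only on $k$ and $q$, such that the reduced flow has the following properties for small $\delta$.*

*(i) There is a diffeomorphism $\varphi$ of $\mathbb T^{2k}$, $2\eta$-close in $C^1$ to the affine map in (W-2), which equals the return map to $\mathcal S$ wherever $|\varphi(X)-X_*|\ge C_1r$.*

*(ii) The backward orbit of a point of $\mathcal S$ with $|X-X_*|\le r/C_1$ leaves along the outer stable separatrix.*

*Both passages take slow time at most $C\log(1/r)$.*

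*Proof.* (i) Suppose that $x>0$, and that either $|p|\ge p_1$ or $V\ge4\kappa r^2$. Then
$$x^2=p^2+2V-2e\asymp p^2+V\gtrsim p_1^2 ,$$
and we may use $p$ as time. Put $v_1=\delta^{-2}\nabla V/x$ and $v_2=p/x$. Equation (8) becomes
$$\frac{dX}{dp}=\frac{O(1)v_1+O(1)+O(1)v_2}{\rho+O(1)\delta^2v_1}.$$
At fixed $p$ and $e$, (7) gives
$$|\nabla x|\lesssim\kappa^{1/2},\quad |v_1|\lesssim\delta^{-3/4},\quad |v_1|+|\nabla v_1|\lesssim\frac{\delta^{1/2}}x,\quad |v_2|\lesssim1,\quad|\nabla v_2|\lesssim\frac{\kappa^{1/2}}x .$$
Hence $dX/dp$ and its $X$-derivative are $O(1+\delta^{1/2}/x)$.

Fix a small $p_0$. The passages through $p_1\le|p|\le p_0$ are defined for all $X$. They are $C^1$-close to the identity, with error $O(p_0+\delta^{1/2}\log(1/r))$.

The middle passage, from $p_1$ to $-p_1$, is defined whenever it starts with $V\ge16\kappa r^2$. Indeed, it moves $X$ by only $O(\delta^{-3/4}p_1)=O(\delta^{1/2}r)$. Its derivative is $\mathrm{id}+O(\delta^{1/2})$. Cutting off the displacement at scale $r$ extends it to the whole torus as a map that is $\mathrm{id}+o(1)$ in $C^1$.

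The rest of the loop takes bounded time. By (6), the corresponding map converges in $C^1$, as $\delta\to0$, to a map within $O(p_0)$ of the holonomy. Taking $p_0$ small and composing proves (i).

(ii) Choose $C_1$ so that $V\le\kappa r^2/4$ at the initial point. Put $x_\pm=x\pm p$. Then
$$x_\pm'=\mp\rho x_\pm+O(|\nabla V|),\qquad x_+x_-=2(V-e).$$
Initially $0<x_-<2p_1$ and $x_+x_-\le-\frac3{16}p_1^2$. The point therefore lies in the cone
$$x_+\le-p_1/11,\qquad |x_-|\le22|x_+| .$$
In this cone $V\lesssim x_+^2$, so $\nabla V=O(\kappa^{1/2}|x_+|)$. The cone is thus invariant in backward time, and $|x_+|$ grows exponentially. When $x_+=-p_0$ we have $x_-=O(\kappa)$, which is the outer separatrix. The orbit does not meet $\mathcal S$ again.

The time bounds follow from the hyperbolicity of the saddle and $p_1\ge r^2$. ∎

We now regard $\mathcal S$ as a section of the full phase space. It is a torus bundle over the variables $(X,e,a)$. Let $G_0$ and $G$ be the return maps of the model and of the true flow.

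By Gronwall's inequality, the reduced flow has derivatives up to third order bounded by $r^{-C}$ during one passage. The same holds for the torus variables, since their velocities are functions on the quotient. The section is crossed at speed at least $r^2$. Variation of constants and Lemma 3 then give, on the domain in Lemma 4(i),
$$\|G_0\|_{C^2}\le r^{-C},\qquad \|G-G_0\|_{C^2}\le r^{M'},\tag{9}$$
where $M'$ is as large as we wish if $M$ is large. The same comparison shows that true orbits follow the backward passage in Lemma 4(ii).

## *Connection with infinity*

**Lemma 5.** *If $\eta_1$ is small, the true backward orbits from the points in Lemma 4(ii) reach $|w|=4$ in the original variables, without returning to the well.*

*Proof.* While the rescaled $w$ is bounded, the terms $Q_i$ perturb its motion under $h$ by $O(\delta)$, whatever the bounded values of $Y$. The backward orbit therefore follows the outer separatrix into the sector $|\arg w-\pi|<\pi/9$, up to any fixed large radius $C_2$.

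Return to the unscaled variables of (4), and write $w=\varrho e^{i\vartheta}$. Fix a small $\eta_2$. We show that the conditions
$$|\vartheta-\pi|\le\frac\pi9,\qquad |J-J(\delta)|\le2\delta^L+\eta_2\varrho^L,\qquad A_j\le2\delta^4+\eta_2\varrho^L\tag{10}$$
persist while $\varrho$ grows from $C_2\delta$ to $1$. They imply $|Y|\lesssim\varrho^2$ and $|J|\lesssim\varrho$.

The leading Hamiltonian for $w$ is $(\delta^{L-7}\varrho^3/3+\varrho^L)\sin3\vartheta$. Its field has size $\Xi=\delta^{L-7}\varrho^2+\varrho^{L-1}$. In backward time it increases $\varrho$ at a rate comparable to $\Xi$ and points strictly into the sector. The other contributions to $\dot w$ are small compared with $\Xi$:

- The quadratic part of $h$ contributes $\delta^{L-6}\varrho\le\Xi/C_2$.
- The terms $Q_i$ contribute $O(\delta^{L-4}(\varrho/\delta)^{d-1})=O(\delta^{1/d}\Xi)$. To see this, compare with the first term of $\Xi$ if $\varrho/\delta\le\delta^{-1/d}$, and with the second term otherwise, using $L=4d+1$.
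- The change in $c(J)$ contributes $O((\delta^2+\eta_2)\Xi)$.
- The terms $Z_*$ and $R$ contribute $O(\eta_1\Xi)$.

Thus the sector is preserved and $|\dot\varrho|\gtrsim\varrho^{L-1}$. Only $R$ changes $J$ and the $A_j$. Their drift is $O(\eta_1\varrho^{M-L+1})$, so (10) persists if $\eta_1\ll\eta_2$.

At $\varrho=1$ the orbit is close to the set $\{|\vartheta-\pi|\le\pi/9,\ Y=0,\ I_\alpha=0\}$. Backward orbits of $K_0$ from this set cross $|w|=4$ transversally within a bounded time. The lemma follows by continuity. ∎

## *Statistics of returns*

Write $X=(u,v)$ along the orthogonal eigenspaces of $\Lambda$ for $\lambda$ and $\lambda^{-1}$. Let $\lambda_\pm=\lambda^{1\pm\eta'}$, where $\eta'\to0$ with $\eta$. We may assume that $\varphi$ preserves the cone $|dv|\le|du|$ and stretches $du$ in that cone by a factor between $\lambda_-$ and $\lambda_+$. We may also assume $\|D\varphi^{-1}\|\le\lambda_+$. Let $j_r$ be the largest integer with $100\,C_1r\lambda_+^{j_r}\le1$.

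**Lemma 6.** *Consider a graph with Lipschitz constant at most one over a $u$-cube of side $\sigma$. The fraction of the cube on which $|\varphi^j(X)-X_*|\le4C_1r$ is at most*
$$C_3\Bigl[r\lambda_-^{-j}\bigl(\sigma^{-1}+\lambda_+^{\max(j-j_r,\,0)}\bigr)\Bigr]^k,\tag{11}$$
*where $C_3$ depends only on $k$ and $C_1$.*

*Proof.* Lift to $\mathbb R^{2k}$. Two points that land in the same lift of the ball have initial $u$-distance at most $8C_1r\lambda_-^{-j}$.

Suppose instead that they land in different lifts. Their difference at step $j$ is then within $8C_1r$ of a nonzero lattice vector. Going back $i=\min(j,j_r)$ steps, it is within $0.08$ of another nonzero lattice vector. Their $u$-distance at that step is at least $\frac12$, so initially it was at least $\frac12\lambda_+^{i-j}$.

The points in question thus form $O((1+\sigma\lambda_+^{j-i})^k)$ clusters, each of diameter at most $8C_1r\lambda_-^{-j}$. This gives (11). ∎

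To apply this to the true flow, trivialize the tangent bundle of $\mathcal S$ using a connection and the generators of the torus action. The map $G_0$ covers $\varphi$, preserves $(e,a)$, and commutes with the action. Its derivative is therefore block triangular, with diagonal blocks $D\varphi,\mathrm{id},\mathrm{id}$ and other entries $O(r^{-C})$.

Multiply the norm of the $(e,a)$ components by $r^{-C-1}$, and that of the torus components by $r^{C+1}$. By (9), $DG$ is then within $3\eta$ of $\Lambda\oplus\mathrm{id}$. A *disc* will mean a graph over a $u$-cube with slope at most one in this norm. The map $G$ preserves this bound on the slope and stretches $du$ by a factor between $\lambda_-$ and $\lambda_+$.

The *entry set* consists of the points of $\mathcal S$ with $X$ in a cube centred at $X_*$ and inscribed in the ball of radius $r/C_1$, and with $(e,a)$ in the middle halves of their ranges. It is foliated by discs of side comparable to $r$, on which $(e,a)$ is constant.

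**Lemma 7.** *For $\lambda$ large and $\eta$ small, at least half of each entry disc makes $r^{1-2k}$ consecutive returns to $\mathcal S$.*

*Proof.* Freeze $\varphi$ and $X_*$ at the values of $(e,a)$ on the disc, and let $X_j$ be the fibre coordinate after $j$ returns. Say that an orbit *fails* at the first step $j$ for which $|\varphi(X_{j-1})-X_*|\le2C_1r$. Until then $G$ is defined.

By (9), with $M'$ large, the drift of $(e,a)$ over $r^{1-2k}$ steps is negligible. Moreover, over any $C\log(1/r)$ steps, $X_j$ stays within $r^2$ of an orbit of $\varphi$. Hence (11) bounds the fraction of any disc that fails $j\le C\log(1/r)$ steps later.

*Decomposition into small discs.* Under $G$, the Lipschitz constant $\ell$ of the slope of a disc is replaced by at most $\ell/2+r^{-C}$. It therefore stays below $2r^{-C}$.

Let $j_1$ be the least integer with $\lambda_-^{j_1}\ge r^{-3k}$. Take $\sigma=r^{C'}$, where $C'$ is large and depends only on $C$ and $k$. For a disc of side $\sigma$, the next $j_1$ images then have diameter less than $r^2$. The $j_1$-step map of the $u$ coordinate has constant derivative up to a relative error $O(r^{3k})$.

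Cut the entry disc into discs of side $\sigma$. If some point of such a disc survives $j_1$ steps, then $G^{j_1}$ is defined on the whole disc. Cut its image into discs of side $\sigma$, and discard the incomplete ones at the boundary. This discards a fraction $O(\lambda_-^{-j_1})=O(r^{3k})$. Repeat the procedure.

Up to step $r^{1-2k}$, the total discarded fraction is $O(r^k)$. At every multiple of $j_1$, the remaining survivors lie in discs of side $\sigma$ with disjoint preimages. On each of them the transported density is constant within a factor of two.

*Late failures.* Let $j_2$ be the least integer with $\lambda_+^{j_2-j_r}\ge1/\sigma$. Then $j_1+j_2\le C\log(1/r)$, with $C$ independent of small $\eta$. Choose $\eta$ so that
$$(\lambda_+/\lambda_-)^{j_1+j_2}\le r^{-1/(2k)} .$$
For $j>j_1+j_2$, apply (11) to the small discs present between $j_2$ and $j_1+j_2$ steps before step $j$. Since $\lambda_+^{-j_r}\lesssim r$, the fraction that fails at step $j$ is $O(r^{2k-1/2})$. The sum over $j\le r^{1-2k}$ is $O(r^{1/2})$.

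*Early failures.* For $j\le j_1+j_2$, apply (11) to the entry disc itself. The total fraction is at most
$$C_4\sum_{j\ge1}\lambda_-^{-kj}+o(1),$$
where $C_4$ depends only on $k$ and $q$. This is less than $\frac14$ if $\lambda$ was chosen large enough. ∎

## *Results for residence times and spectra*

*Proof of the Theorem.* In the coordinates $(x,p,X,a)$ and the torus variables, the invariant volume has density at least $\delta^D$. On $\mathcal S$ we have $|p'\,dx|\asymp|x\,dx|=|de|$.

In the entry set, $X$ ranges over a volume comparable to $r^{2k}$, and $e$ over a length comparable to $\kappa r^2$. The other variables range over a volume at least $\delta^D$. The points provided by Lemma 7 therefore carry a flux of at least
$$\delta^Dr^{2k+2}\ge r^{2k+3},$$
after $D$ has been enlarged.

By Lemma 5 they lie on distinct orbits coming from infinity, so this is also their measure $\mu$. Each of them makes $r^{1-2k}$ returns without leaving $U$, and each return lasts more than one unit of the time $s$. Hence
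$$P(r^{1-2k})\ge r^{2k+3}.$$
Since $r=\delta^b$ takes every sufficiently small value, (2) follows. ∎

Now send in a stationary Poisson stream of independent particles with intensity $\mu$. Let $\mathcal C(t)$ be the covariance of the number of particles in $U$, averaged over the phase of the forcing, and let $S(f)$ be its power spectrum.

**Corollary.** *Let $k\ge3$ and $W\in\mathcal N$. Then the residence time has infinite second moment, and $\mathcal C(t)\gtrsim t^{1-\gamma_k}$ for large $t$. A bound $S(f)=O(|f|^{-\nu})$ as $f\to0$ is possible only if $\nu\ge2-\gamma_k$.*

*Proof.* The first claim follows from (2), since $\gamma_k<2$. The covariance $\mathcal C(t)$ is the volume of the points of $U$, on entering orbits, that are in $U$ a time $t$ later. The orbits constructed above that stay for a time $2t$ contribute at least $t(2t)^{-\gamma_k}$.

Since $\mathcal C\ge0$, the variance of the time average over $[0,t]$ is therefore at least a constant times $t^{1-\gamma_k}$. If $S(f)=O(|f|^{-\nu})$ with $0\le\nu<1$, this variance is $O(t^{\nu-1})$. Comparing the two gives the last claim. ∎

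The proof uses only a bounded part of phase space. The lower bound in (2) thus also holds for Poincaré recurrences to the exterior of that part, in any closed system that contains it. For $k\ge8$ we have $\gamma_k<1.3$, which is below the universal values proposed in [3, 6]. More generally, no exponent greater than one can be shared by a dense set of Hamiltonians in all dimensions.

## *Summary*

We constructed open sets of Hamiltonian systems in which every member shows stagnant motion at all large times. Residence times satisfy $t^{-\gamma_k}\le P(t)\le\mathrm{const}/t$, and $\gamma_k\to1$ as the system size increases. This proves, for Hamilton's equations, the absence of fine tuning that was inferred from a master equation in [4]. It also reaches the range $\gamma<2$ needed for $1/f^\nu$ spectra, which the exponents reported there do not.

The required dimension and the onset time are large, and we have not estimated them. We do not prove that $\log P(t)/\log t$ has a limit, and the theorem does not address typical systems with a few degrees of freedom.
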